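\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}\usepackage{lmodern,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ten}{\otimes_A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Om}{\Omega}
\newcommand{\extd}{{\rm d}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\imath}{\mathrm{i}}

\title{Existence and rigidity of quantum Riemannian geometries on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

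\begin{abstract}
We study star-preserving quantum Levi-Civita connections (QLCs) for the calculus
$\Omega_{\min}$ on an arbitrary finite connected graph with a positive
edge-symmetric metric. We show that the graph has to be regular and that the metric has
only finitely many QLC braidings, with at most one non-real conjugate pair, which is given by a
Koszul-type formula. The only exceptions are explicit metrics on bipartite $(0,2)$-graphs, where
there is a one-parameter family. For graphs with no $K_{2,3}$ subgraph we solve the
problem completely. Those admitting a quantum Riemannian geometry are the polygons, the
$(0,2)$-graphs and six types of twisted product, and outside the $(0,2)$-graphs the braiding is unique
up to conjugation. The same list covers the non-real QLCs on every graph. In degree
$d\ge3$ the admissible metrics have at most $2d$ parameters however large the graph, so that quantum
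gravity in this setting has no local degrees of freedom beyond the polygons. If asymmetric metrics are allowed, every tree acquires a
quantum Riemannian geometry when it is doubled to two sheets.
\end{abstract}

\maketitle

\section{Introduction}

In quantum Riemannian geometry (QRG) \cite{BegMa}, a graph is a differential structure on its
set of vertices. The arrows span the one-forms, a metric attaches a square-length to each arrow, and there is
an exterior algebra $\Om_{\min}$ defined in the same way for all graphs \cite{Ma:gra}. One can therefore ask
for a quantum Levi-Civita connection (QLC) on any weighted graph. When one exists, it supplies the curvature
from which quantum gravity models are built.

What the theory lacks is a counterpart of the fundamental theorem of Riemannian geometry. The QLC
equations are quadratic, and they may have no solution or a continuum of them. For $\Om_{\min}$ they have been solved on
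polygons other than the square \cite{ArgMa:qua,BSZ}, on paths \cite{ArgMa:dis} and on stars \cite{BegMa:gra}. Majid \cite{Ma:tre}
raised the question of which graphs admit a QRG and answered it for trees with positive ratio metrics,
obtaining the finite and affine Dynkin trees. He then treated all graphs over $\mathbb F_2$ \cite{Ma:dig},
where the answer is a parity condition, and recorded the general problem over $\C$ as open. The
difficulty comes from four-cycles. On a tree the braiding acts on each non-returning two-path by a scalar, whereas
in general it mixes all the two-paths with given endpoints.

Here we consider arbitrary finite connected graphs over $\C$, with metrics that are positive and edge-symmetric.
These are the ordinary edge-weighted graphs, and we call such metrics \emph{Riemannian}. Our first result is that the
QLC is almost always rigid. The graph must be regular, and by Corollary~\ref{cor:unique} there are only finitely many
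braidings, at most two of them non-real, unless any two vertices have either zero or two common neighbours.
For these \emph{$(0,2)$-graphs}, Theorem~\ref{thm:02} gives all solutions and identifies the metrics that have a
continuous family. Otherwise, if no two vertices have three common neighbours, meaning that there is no $K_{2,3}$ subgraph,
then the braiding is unique up to complex conjugation. Theorem~\ref{thm:koszul} gives it by a formula in the edge lengths at one vertex.

Our second result, Corollary~\ref{cor:class}, determines exactly which graphs without a $K_{2,3}$ admit a Riemannian QRG.
Besides polygons and $(0,2)$-graphs, they are twisted Cartesian products of six types. Theorem~\ref{thm:class} shows that
the same types account for the non-real QLCs on all graphs of degree at least three. On a tree, the Dynkin diagrams arise because a sum of positive
numbers has to equal $q+q^{-1}$ with $|q|=1$ \cite{Ma:tre}. Squares allow the terms of the corresponding sum to have both signs, and this is why
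solutions now exist in every degree. For example, the product of square-free regular graphs of degrees $n+2$ and $n$
always admits a QRG.

The last part of the paper concerns quantum gravity, where one integrates over the metrics that admit a QLC.
The models on polygons and Dynkin trees have a free variable on each edge. Theorem~\ref{thm:dof} shows that no
Riemannian model of degree $d\ge3$ for $\Om_{\min}$ has local degrees of freedom of this kind, since the geometry at one vertex fixes
the whole geometry up to finitely many choices. In the other direction, Theorem~\ref{thm:double} uses asymmetric
metrics to put a QRG on the two-sheeted version of every tree, Dynkin or not.

Two limitations should be stated. On graphs containing a $K_{2,3}$ there can be real QLCs
of a further kind, as in Remark~\ref{rem:exotic}. Our finiteness and rigidity theorems cover them, but we do not list
them. Nor do we classify asymmetric or mixed signature metrics for $\Om_{\min}$. Section~\ref{sec:pre} sets up the equations,
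starting from the parametrisation of Beggs and Majid \cite{BegMa:gra}.

\section{Preliminaries and notation}\label{sec:pre}

Throughout, $G$ is a finite connected simple graph with at least two vertices. We write $N(x)$ for the neighbours
of $x$ and $M(x,z)=N(x)\cap N(z)$. A \emph{square} $x,y,z,w$ is a four-cycle listed in cyclic order, with
chords allowed. It is \emph{simple} if it lies in no $K_{2,3}$ subgraph, that is, if $M(x,z)=\{y,w\}$ and $M(y,w)=\{x,z\}$.
For distinct edges $i=yx$ and $j=yz$ at a vertex $y$ we put
\[ m_{ij}=|M(x,z)|, \]
so that $i,j$ span $m_{ij}-1$ squares. Following Mulder \cite{Mul}, a graph is a \emph{$(0,m)$-graph} if
any two distinct vertices have $0$ or $m$ common neighbours. We also use this term for subgraphs that need not be connected.
The case $m=1$ means square-free.

Let $A$ be the algebra of complex functions on the vertices. The bimodule $\Om^1$ has a basis of arrows $\omega_{xy}$,
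with $\omega_{xy}^*=-\omega_{yx}$ and $\extd=[\theta,\ ]$ on $A$, where $\theta$ is the sum of all arrows. Set
\[
 \omega_{xyz}=\omega_{xy}\ten\omega_{yz},\qquad P_{xz}=\sum_{y\in M(x,z)}\omega_{xyz},\qquad
 \dagger(\xi\ten\eta)=\eta^*\ten\xi^*.
\]
The quadratic relations of $\Om_{\min}$ are $\wedge P_{xz}=0$ for all $x,z$. A metric is
$g=\sum g_{xy}\omega_{xyx}$ with nonzero real coefficients. It is \emph{Riemannian} if
$g_{xy}=g_{yx}>0$, and we then refer to this number $g_i$ as the length of the edge $i=xy$.

Every bimodule connection can be written as $\nabla\omega=\theta\ten\omega-\sigma(\omega\ten\theta)+\alpha(\omega)$
with bimodule maps $\sigma,\alpha$. The conditions for a star-preserving QLC split into
\begin{equation}\label{eq:qlc}
 \wedge(\id+\sigma)=0,\qquad \sigma_{12}\sigma_{23}(g\ten\theta)=\theta\ten g,\qquad (\dagger\sigma)^2=\id
\end{equation}
and homogeneous real-linear conditions on $\alpha$, see \cite[Proposition 8.11]{BegMa} or \cite[Section 2.2]{Ma:dig}.
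Thus $\alpha=0$ is always allowed, and it is forced if $G$ has no triangles. We denote by $\cQ(G,g)$ the set of
\emph{braidings} $\sigma$ obeying \eqref{eq:qlc}, and all our counts refer to this set. The graph
admits a QRG with metric $g$ when $\cQ(G,g)$ is nonempty.

\begin{lemma}[Local equations]\label{lem:local}
The set $\cQ(G,g)$ is empty unless
\begin{equation}\label{eq:S}
 g_{yx}+g_{zy}=g_{zw}+g_{yz}\qquad\text{for every square }x,y,z,w.
\end{equation}
When this holds, its elements are the maps $\sigma(\omega_{xyz})=-\omega_{xyz}+r_{xyz}P_{xz}$ with
\[
 r_{xyx}=\frac{g_{xy}}{g_{yx}}u_{xy},\qquad r_{xyz}=1+\frac{g_{yz}}{g_{yx}}\bar u_{yz}\quad(x\ne z),
\]
where $u$ is any complex function on the arrows such that
\begin{gather}
 g_{xy}(1+u_{xy})=g_{yx}(1+\bar u_{yx}),\label{eq:H}\\
 \bar u_{yz}\sum_{x\in N(y)}\frac{g_{yx}}{g_{xy}}u_{yx}=u_{yz}+\bar u_{yz},\label{eq:R}\\
 u_{yx}\bar u_{yz}+\Bigl(1+\frac{g_{yx}}{g_{yz}}u_{yx}\Bigr)
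 \sum_{w\in M(x,z)\setminus\{y\}}\Bigl(1+\frac{g_{wz}}{g_{wx}}\bar u_{wz}\Bigr)=1\qquad(x\ne z)\label{eq:Ndir}
\end{gather}
on all arrows and two-paths.
\end{lemma}
\begin{proof}
Let $W(x,y,z;w)$ be the coefficient of $\omega_{xwz}$ in $\sigma(\omega_{xyz})$. Given
$\sigma^{-1}=\dagger\sigma\dagger$, we compare coefficients in $\sigma_{23}(g\ten\theta)=\sigma_{12}^{-1}(\theta\ten g)$.
The metric condition becomes $g_{yx}W(x,y,z;w)=g_{zw}\overline{W(w,z,y;x)}$. By
\cite[Propositions 3.1 and 3.2]{BegMa:gra}, this and the torsion condition can be solved exactly when \eqref{eq:S} holds, and the solutions are
\[
 g_{yx}W(x,y,z;w)=Q_{zy}+(1-\delta_{xz})g_{zy}+(1-\delta_{yw})g_{yx},\qquad Q_{yx}=\overline{Q_{xy}}.
\]
Putting $Q_{xy}=g_{xy}u_{xy}-g_{yx}$ gives the stated $\sigma$ and \eqref{eq:H}. Finally, $(\dagger\sigma)^2=\id$ expands to
\begin{equation}\label{eq:block}
 r_{xyz}=c_{xz}\overline{r_{zyx}},\qquad c_{xz}=\sum_{w\in M(x,z)}r_{xwz}-1.
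\end{equation}
This is \eqref{eq:R} for returning paths and \eqref{eq:Ndir} for the others.
\end{proof}

Note that $c_{xz}\ne0$, since otherwise all $r_{xwz}$ would vanish and give $c_{xz}=-1$. From now on we identify $\sigma$ with
$u$ and, unless stated otherwise, take $g$ to be Riemannian and to obey \eqref{eq:S}. This condition now says that opposite sides of a square have equal
lengths. In particular, all edges of a $K_{2,3}$ have the same length. Equation \eqref{eq:H} becomes
$u_{yx}=\bar u_{xy}$, and \eqref{eq:Ndir} becomes
\begin{equation}\label{eq:N}
 u_{yx}u_{zy}+\sum_{w\in M(x,z)\setminus\{y\}}
 \Bigl(1+\frac{g_{yx}}{g_{yz}}u_{yx}\Bigr)\Bigl(1+\frac{g_{zw}}{g_{yz}}u_{zw}\Bigr)=1.
\end{equation}
If $i=yx$ is regarded as an edge at $y$, we write $u_i=u_{yx}$. Equation \eqref{eq:R} says that either $u$ vanishes at $y$, or
\begin{equation}\label{eq:phase}
 u_i=q_y\rho_i,\qquad |q_y|=1,\qquad \rho_i\in\R,\qquad \sum_i\rho_i=\lambda_y:=q_y+\bar q_y .
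\end{equation}
Indeed, each nonzero $u_i$ has $u_i/\bar u_i=\sum_ju_j-1$, and we call this $q_y^2$. We choose the sign of $q_y$
so that $0\le\lambda_y\le2$. When $u$ is real and not zero at $y$, we have $\sum_iu_i=2$. We will also use
$\tau=1+u$. If $x\ne z$ and $g_{yx}=g_{yz}$, then \eqref{eq:block} reads
\begin{equation}\label{eq:tau}
 \tau_{zy}=c_{xz}\tau_{yx},\qquad c_{xz}=\sum_{w\in M(x,z)}\tau_{zw}-1.
\end{equation}

\begin{proposition}\label{prop:regular}
If $\cQ(G,g)$ is nonempty then $G$ is regular. The values of $g$ and $u$ at a vertex determine the values of $u$ at each
neighbouring vertex. Hence two elements of $\cQ(G,g)$ that agree at one vertex are equal.
\end{proposition}
\begin{proof}
Fix an edge $yz$, sum \eqref{eq:N} over $x\in N(y)\setminus\{z\}$ and use \eqref{eq:R}. This gives
\[
 \deg(y)-1=2\re u_{yz}-|u_{yz}|^2+\sum_{\text{squares }x,y,z,w}
 \Bigl(1+\frac{g_{yx}}{g_{yz}}u_{yx}\Bigr)\Bigl(1+\frac{g_{zw}}{g_{yz}}u_{zw}\Bigr),
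\]
whose right side is symmetric in $y,z$. So $G$ is regular.

Suppose that $g,u$ are known at $z$, and let $x,y,z$ be a path with $x\ne z$.
If $M(x,z)=\{y\}$ then $u_{yx}=1/u_{zy}$. Otherwise each edge $xw$ with $w\in M(x,z)$ is opposite to an edge at $z$ in
a square. All $r_{xwz}$ are then known, and \eqref{eq:block} gives $u_{yx}$.
\end{proof}

We write $d$ for the degree. For Riemannian metrics, regularity extends the obstruction from univalent vertices in \cite[Corollary 3.2]{Ma:tre}.
Related conservation laws appear for polygons in \cite{BSZ} and for trees in \cite[Lemma 3.4]{Ma:tre}.

\section{Rigidity of the QLC on a general graph}

We first show that the values of $u$ on opposite sides of a square usually agree, which makes the main equations
linear. We then solve those equations, and finish with the real solutions to which this does not apply.

\subsection{Balanced connections}
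Call $u$ \emph{balanced} if it is nowhere zero and $u_{xy}=u_{zw}$ for every square $x,y,z,w$. In this case
$q_y=\pm\bar q_x$ along each edge, so $\lambda_y$ is a constant $\lambda$. If $0<\lambda<2$, then $q_y=\bar q_x\ne q_x$
and $G$ is bipartite. Each summand of \eqref{eq:N} is now $|1+g_iu_i/g_j|^2$, where $i=yx$ and $j=yz$. Hence, for
balanced $u$ of the form \eqref{eq:phase}, equation \eqref{eq:N} is equivalent to
\begin{align}
 \rho_i\rho_j&=1&&\text{if }m_{ij}=1,\label{eq:m1}\\
 g_i^2\rho_i+g_j^2\rho_j+\lambda g_ig_j&=0&&\text{if }m_{ij}=2,\label{eq:m2}\\
 m_{ij}(1+\lambda\rho_i+\rho_i^2)&=2+\lambda\rho_i&&\text{if }m_{ij}\ge3.\label{eq:m3}
\end{align}
In the last case $g_i=g_j$ and $\rho_i=\rho_j$ automatically, because $u_{xy}=u_{zw}=u_{xv}=u_{zy}$ for distinct
$y,w,v\in M(x,z)$.

\begin{theorem}\label{thm:balanced}
Let $u\in\cQ(G,g)$ be not identically zero. If $u$ is not real, or if $G$ contains no $K_{2,3}$, then $u$ is balanced.
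\end{theorem}
\begin{proof}
\emph{Simple squares.} On a simple square $x,y,z,w$, subtract from \eqref{eq:N} the conjugate of the same equation for the path
$y,x,w$. Doing this also with $x,z$ exchanged gives
\begin{equation}\label{eq:simple}
 u_{yx}(u_{zy}-u_{xw})=0,\qquad u_{yz}(u_{xy}-u_{zw})=0.
\end{equation}
So if $u$ is nonzero on two adjacent sides, the square obeys the balance condition, and \eqref{eq:m2} holds at their common
vertex $y$ with $\lambda=\lambda_y$. This is true for every solution on every graph.

\emph{The other squares.} These occur only under the first hypothesis. Say that a vertex is non-real if $u$ takes a non-real value there. Let $u_{yx}\notin\R$
and $z\in N(y)$. If $u_{yz}\ne0$, it is non-real by \eqref{eq:phase}. If $u_{yz}=0$, then \eqref{eq:N} forces some
$u_{zw}\notin\R$. Thus every vertex is non-real. At each vertex $x$, the values of $\tau$ lie on the line $1+\R q_x$,
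which misses $0$ and meets $\R$ only at $1$. Two of them with a real ratio are therefore equal.

Suppose that $x\ne z$ and $m=|M(x,z)|\ge3$. For distinct $y,w\in M(x,z)$, we apply \eqref{eq:tau} to both diagonals of the square to get
\[
 \tau_{zw}\tau_{yx}=\tau_{zy}\tau_{wx}=\tau_{wz}\tau_{xy}.
\]
The outer terms are conjugate, so $\tau_{zw}/\tau_{xy}$ is real. Since $m\ge3$, it follows that $\tau_{xy}=t$ and
$\tau_{zy}=\kappa t$ for all $y\in M(x,z)$, with $t$ and $\kappa\in\R$ independent of $y$. Now \eqref{eq:tau} gives
$\kappa t+\bar t=m\kappa|t|^2$. If $t$ were real, we would have $t=\kappa t=1$ and $m=2$. So $t\notin\R$ and $\kappa=1$.
Hence every square in a $K_{2,3}$ has nonzero sides and obeys the balance condition.

\emph{Zeros.} It remains to show that $u$ vanishes nowhere. Otherwise, by connectedness, there is an edge $yz$ with $u_{yz}=0$ and $u$ not
identically zero at $y$. All squares on $yz$ are simple, and \eqref{eq:N} shows that every edge adjacent to $yz$ spans
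one with it. These squares give a length-preserving bijection $i\mapsto i'$ from the other edges at $y$ to the other edges at $z$. By
\eqref{eq:N}, either $u_i=u_{i'}=0$ or both are nonzero and
\begin{equation}\label{eq:zero}
 \frac1{u_i}+\frac1{u_{i'}}=-\frac{g_i}{g_{yz}}.
\end{equation}
Below we consider only edges of the second kind.

In the non-real case, the imaginary part of \eqref{eq:zero} makes $\rho_{i'}/\rho_i$ independent of $i$. The same equation then makes
$g_i\rho_i$ independent of $i$. So the $\rho_i$ have one sign, as do the $\rho_{i'}$. By \eqref{eq:phase} all of them are
positive and $\lambda_y,\lambda_z>0$. The left side of \eqref{eq:zero} then has positive real part, which is impossible.

In the real case without a $K_{2,3}$, the values at $y$ and at $z$ each sum to $2$. Choose $i,j$ with $u_i>0$ and $u_{j'}>0$.
Equation \eqref{eq:zero} gives $-u_i<u_{i'}<0$ and $-u_{j'}<u_j<0$. Two values of opposite sign cannot have product $1$, so
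both pairs $i,j$ and $i',j'$ span simple squares and obey \eqref{eq:m2} with $\lambda=2$. Hence
\[
 g_i^2u_i<g_j^2|u_j|<g_j^2u_{j'}<g_i^2|u_{i'}|<g_i^2u_i,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:signs}
Let $u\in\cQ(G,g)$ be balanced. At any vertex, $m_{ij}=1$ if $\rho_i,\rho_j>0$, and $m_{ij}=2$ if $\rho_i\rho_j<0$. Both signs
occur at every vertex, unless $G=K_2$, or $G$ is a polygon other than the square and $u=1$.
\end{lemma}
\begin{proof}
Since $\lambda\ge0$, two positive values satisfy neither \eqref{eq:m2} nor \eqref{eq:m3}. Values of opposite sign are
neither reciprocal nor equal. This proves the first statement. Some $\rho_i$ is positive, because the sum is $\lambda$.
If all are positive and $d\ge2$, then $2\ge\lambda\ge\rho_i+\rho_i^{-1}$. This forces $d=2$ and $u=1$ at the vertex,
with $m_{ij}=1$. Then $G$ is a polygon other than the square, and \eqref{eq:N} propagates $u=1$.
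\end{proof}

Conversely, $u=1$ is a solution for every Riemannian metric on such a polygon. It is the connection of \cite{ArgMa:qua}.

\subsection{A Koszul formula}
Suppose that the edges at a vertex $y$ are divided into nonempty sets $I,J$ with $m_{ij}=2$ for all $i\in I$, $j\in J$.
Choose a shortest edge $e$ of $I$ and any $f\in J$, and define
\begin{gather*}
 D=\sum_{i\in I}\frac1{g_i^2}-\sum_{j\in J}\frac1{g_j^2},\qquad
 C=1+g_e\sum_{j\in J}\frac1{g_j}+g_f\sum_{i\in I}\frac{g_i-g_e}{g_i^2},\\
 v_i=\frac{C-Dg_f(g_i-g_e)}{g_i^2}\quad(i\in I),\qquad v_j=-\frac{C+Dg_eg_j}{g_j^2}\quad(j\in J).
\end{gather*}
These numbers involve only the graph and the metric.

\begin{theorem}\label{thm:koszul}
Every balanced $u\in\cQ(G,g)$ has the form $u_k=\zeta v_k$ on the edges at $y$, where
\begin{equation}\label{eq:circle}
 \zeta+\bar\zeta=D|\zeta|^2.
\end{equation}
If two edges $k,l$ at $y$ have $m=m_{kl}\ne2$, then also
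\begin{equation}\label{eq:modulus}
 |\zeta|^2=\frac{2-m}{v_kv_l+(m-1)v_k(D+v_k)},
\end{equation}
so that $u$ is determined up to complex conjugation.
\end{theorem}
\begin{proof}
Put $X=g_e^2\rho_e$. Equation \eqref{eq:m2} for the pairs $e,j$ and $i,f$ gives
\[
 g_j^2\rho_j=-X-\lambda g_eg_j,\qquad g_i^2\rho_i=X-\lambda g_f(g_i-g_e).
\]
Substitution in $\sum\rho_k=\lambda$ gives $\lambda C=XD$. Our choice of $e$ ensures that $C>0$, so $\rho=sv$ and
$\lambda=sD$ with $s=X/C$. Then $\zeta=sq_y$ obeys \eqref{eq:circle}. Equations \eqref{eq:m1} and \eqref{eq:m3} both take the form
$s^2\bigl(v_kv_l+(m-1)v_k(D+v_k)\bigr)=2-m$, which gives \eqref{eq:modulus} and shows that its denominator is nonzero. The last assertion follows from
Proposition~\ref{prop:regular}, since $\cQ(G,g)$ is closed under conjugation.
\end{proof}

\subsection{The $(0,2)$-graphs}
By \eqref{eq:N}, $u=0$ is a solution exactly when $G$ is a $(0,2)$-graph. This is an analogue over $\C$ of the co-Eulerian
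connection in \cite{Ma:dig}. Examples are the hypercubes, $K_4$, the icosahedron and the incidence graphs of biplanes. In such a graph, the
squares on an edge match up the remaining edges at its two ends. The lengths $g_1,\dots,g_d$ at a vertex are therefore the same at
every vertex, up to order. Call the metric \emph{exceptional} if $d\le2$, or if $d=3$ and
\begin{equation}\label{eq:cubic}
 \sum_{\rm cyclic}\frac{g_2g_3-g_1g_2-g_1g_3}{g_1^2}=2,
\end{equation}
or if $d\ge4$ and the lengths are proportional to $(1,\gamma,\dots,\gamma)$ with $\gamma=1+\sqrt{d+2}$.

\begin{theorem}\label{thm:02}
Let $G$ be a $(0,2)$-graph and $g$ a Riemannian metric with equal lengths on opposite sides of squares.
If $g$ is not exceptional, then $\cQ(G,g)=\{0\}$. If $g$ is exceptional and $G$ is not bipartite, then $\cQ(G,g)$ consists of two real
points. If $g$ is exceptional and $G$ is bipartite, then $\cQ(G,g)$ is a circle, except that it is a line for the equilateral square.
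\end{theorem}
\begin{proof}
A nonzero solution is balanced by Theorem~\ref{thm:balanced}, so its $\rho$ at any vertex solves
\begin{equation}\label{eq:lin}
 g_i^2v_i+g_j^2v_j+Dg_ig_j=0\quad(i\ne j),\qquad D=\sum_kv_k .
\end{equation}
The elimination in the proof of Theorem~\ref{thm:koszul} shows that this linear system has at most a line of solutions.
It has the solution $v=1$ for $d=1$ and $v=(g_2,-g_1)$ for $d=2$.

For $d\ge3$, $D=0$ forces $v=0$, so we normalise $D=1$. If $d=3$, the pair
equations give $2g_1^2v_1=g_2g_3-g_1g_2-g_1g_3$ and its cyclic permutations, and $\sum v_k=1$ is \eqref{eq:cubic}.
If $d\ge4$, take $v_1>0$ and scale so that $g_1=1$. Eliminating $v_j,v_k$ gives
\[ (g_j-1)(g_k-1)=1+2v_1>0\qquad(1<j<k). \]
So $g_2,\dots,g_d$ have a common value $\gamma$. Then $v_j=-\frac12$ for $j>1$, $v_1=\frac{d+1}2$ and $(\gamma-1)^2=d+2$, and these values do solve \eqref{eq:lin}.
Thus \eqref{eq:lin} has a nonzero solution precisely for the exceptional metrics.

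Such a solution extends to a function $v$ on the edges of $G$ which solves \eqref{eq:lin} at every vertex and agrees on opposite sides of squares. This is clear for $d\le2$.
For $d\ge3$, uniqueness of the normalised solution makes $v_i$ a function of $g_i$. If $G$ is bipartite, put $u_{xy}=\zeta v_{xy}$ for $x$ in the first class. This
satisfies \eqref{eq:R} and \eqref{eq:N} whenever $\zeta+\bar\zeta=D|\zeta|^2$. Every solution agrees with one of these at a
vertex, and hence everywhere. Here $D=0$ only for the equilateral square. If $G$ is not bipartite, then $d\ge3$,
so a balanced solution has $\lambda\ne0$ and therefore $\lambda=2$. The solutions are $u=0$ and $u=2v$.
\end{proof}

The case $d=2$ was stated without proof in \cite[Remark 3.15]{Ma:tre}.

\subsection{Finiteness of the real solutions}

\begin{theorem}\label{thm:finite}
For every Riemannian metric on every connected graph, $\cQ(G,g)$ has finitely many real elements.
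\end{theorem}
\begin{proof}
Suppose not. Then there is an infinite set $\mathcal S$ of real solutions on which, for each edge, the signs of $u$ and of $1+u$ are
constant. Here zero counts as a sign. Call an edge \emph{active} if $u\ne0$ on it.

\emph{Case 1: some vertex $y$ has active edges of different lengths.} Two such edges $i,j$ lie in no common $K_{2,3}$.
By \eqref{eq:N} and \eqref{eq:simple}, they obey one of
\begin{equation}\label{eq:two}
 u_iu_j=1,\qquad g_i^2u_i+g_j^2u_j=-2g_ig_j,
\end{equation}
according as $m_{ij}$ is $1$ or $2$. So all active values at $y$ are nonconstant real M\"obius functions of one of them, which takes infinitely many values on
$\mathcal S$ by Proposition~\ref{prop:regular}. Hence \eqref{eq:two} and $\sum u_i=2$ hold as identities of rational functions. After a
real M\"obius change of parameter we can write $u_i=a_i+b_i/(s-s_i)$ with $b_i\ne0$.

Both relations in \eqref{eq:two} are decreasing, so $b_ib_j<0$ whenever $g_i\ne g_j$. Thus exactly two lengths occur. The residues
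at each pole sum to zero, so each pole is shared by edges of both lengths. Two edges of different lengths obey the linear relation if they share a
pole, and the reciprocal relation if they do not.

Suppose that there are two poles, shared by $i,j$ and by $i',j'$ respectively, where
$g_i=g_{i'}\ne g_j=g_{j'}$. Then $u_{i'}=1/u_j$ and $u_{j'}=1/u_i$. Comparing the two linear relations gives $u_iu_j=1$, which is false.
So there is only one pole and all the relations are linear. The active values then depend only on the length. Where one of the two
functions vanishes on the real projective line, the other is negative. This contradicts $\sum u_i=2$.

\emph{Case 2: the active edges at each vertex have equal lengths.} Choose an active edge $e$, and let $H$ be its component in the subgraph of
edges of length $g_e$. Suppose that a vertex $y$ of $H$ has an active edge $i$ of another length. Every edge $yz$ of $H$ is then inactive. By
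\eqref{eq:N} it spans a simple square with $i$, and the side opposite to $i$ is active at $z$. This property spreads through $H$ to
the ends of $e$, contrary to the hypothesis. So all active edges meeting $H$ belong to $H$.

A square with two adjacent sides in $H$ lies in $H$. Thus each $u\in\mathcal S$ restricts to a solution on $H$ for a constant metric,
and $H$ is regular, of degree $k$ say. We now work in $H$. If $\tau$ vanished on one edge, then by \eqref{eq:tau} it would vanish on all, contradicting \eqref{eq:phase}.
So for $u,u'\in\mathcal S$ we can define
\[
 \eta=\frac{\tau'}{\tau}>0,\qquad \Delta^\pm_y=\sum_{x\in N(y)}\bigl(\eta_{yx}^{\pm1}-1\bigr).
\]
Fix an edge $yz$ and put $t=\tau_{yz}$, $t'=\tau'_{yz}$. We sum $\tau'_{yx}\tau_{zw}$ over the squares $x,y,z,w$ in two ways. By \eqref{eq:tau},
\[
 \sum_{w\in M(x,z)\setminus\{y\}}\tau_{zw}=1-t+\frac t{\tau_{yx}},\qquad
 \sum_{x\in M(y,w)\setminus\{z\}}\tau'_{yx}=1-t'+\frac{t'}{\tau'_{zw}}.
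\]
Either $t=t'=1$, or both $\tau$ and $\tau'$ sum to $k+2$ at $y$ and at $z$. In each case the two evaluations give
\[
 (1-t)(k+2-t')+t(\Delta_y^++k)-t'=(1-t')(k+2-t)+t'(\Delta_z^-+k)-t,
\]
which simplifies to
\begin{equation}\label{eq:wronskian}
 \Delta_y^+=\eta_{yz}\Delta_z^-.
\end{equation}
Suppose that some of the numbers $\Delta^\pm$ are positive, and consider the least positive one. If it is $\Delta_y^+$, then \eqref{eq:wronskian} gives
$\eta_{yz}\le1$ for all $z\in N(y)$, so $\Delta^+_y\le0$. If it is $\Delta_z^-$, then $\eta_{yz}\ge1$ for all $y\in N(z)$, so $\Delta_z^-\le0$.
Both are absurd. Consequently
\[
 \sum_{x\in N(y)}\frac{(\eta_{yx}-1)^2}{\eta_{yx}}=\Delta_y^++\Delta_y^-\le0,
\]
and $u=u'$ on $H$. The other edges of $G$ meeting $H$ are inactive, so $u=u'$ on $G$ by Proposition~\ref{prop:regular}. This contradicts the choice of $\mathcal S$.
\end{proof}

\begin{corollary}[Rigidity and uniqueness]\label{cor:unique}
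Let $g$ be a Riemannian metric on a connected graph $G$ which is not a $(0,2)$-graph. Then $\cQ(G,g)$ is finite and contains at most one
conjugate pair of non-real elements. If $G$ contains no $K_{2,3}$, then $\cQ(G,g)$ is empty, a single real element or a single conjugate pair.
\end{corollary}
\begin{proof}
Since $u=0$ is not a solution, Theorems~\ref{thm:balanced} and~\ref{thm:finite} reduce the claim to uniqueness of balanced solutions up to conjugation.
For polygons this is Lemma~\ref{lem:signs}. Otherwise choose a vertex with some $m_{kl}\ne2$. If a balanced solution exists, its signs
provide a partition $I,J$ there by Lemma~\ref{lem:signs}. Theorem~\ref{thm:koszul} for this partition applies to all balanced solutions.
\end{proof}

For a given metric on a graph without a $K_{2,3}$, existence can thus be decided directly. Outside polygons and $(0,2)$-graphs, one evaluates
\eqref{eq:circle} and \eqref{eq:modulus} at one vertex, extends by Proposition~\ref{prop:regular}, and tests the one resulting candidate.

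\section{Graphs admitting a Riemannian QRG}

We now allow the metric to vary and ask which graphs occur.

\subsection{Factors and repeatable values}
Call a set of edges \emph{closed} if, whenever it contains one side of a square, it contains the opposite side. A square spanned by two adjacent edges of a
closed set lies in that set. A \emph{factor} is a nonempty proper closed set $F$, forming a regular spanning subgraph, such that $m_{ij}=2$ for all
adjacent $i\in F$, $j\notin F$. Its complement is also a factor. We write $p$ for the degree of $F$ and $n=d-p$ for that of the complement.
The model is the set of edges in one direction of a Cartesian product of regular graphs. The definition is a version of the square
property used for graph bundles and other twisted products, see \cite{HOS}.

For $0<\lambda\le2$, call $b>0$ \emph{repeatable with multiplicity} $m$ if $m\ge1$ is an integer and
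\begin{equation}\label{eq:repeat}
 m(1-\lambda b+b^2)=2-\lambda b.
\end{equation}
This is what \eqref{eq:m1}--\eqref{eq:m3} say for two edges of equal length with $\rho_i=\rho_j=-b$ and $m_{ij}=m$. It means $b=1$ for $m=1$ and
$b=\lambda/2$ for $m=2$. The multiplicity is determined by $\lambda,b$ unless $(\lambda,b)=(2,1)$, when it is arbitrary.

The function $\beta(\gamma)=(1+\lambda\gamma)/\gamma^2$ is strictly decreasing for $\gamma>0$. Positive solutions of
\begin{equation}\label{eq:partner}
 (\gamma-1)(\gamma'-1)=1+2/\lambda
\end{equation}
have $\gamma,\gamma'>1$. For $b=\beta(\gamma)$ we then write $b^\sharp=\beta(\gamma')$. This defines a decreasing involution of $(0,1+\lambda)$ with fixed point $\lambda/2$.

\begin{lemma}\label{lem:numbers}
\textup{(i)} If $b^\sharp\ne b$ then $bb^\sharp<1$.

\textup{(ii)} Distinct numbers $b,b'$ with $b'=1/b$ or $b'=b^\sharp$ cannot both be repeatable.
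\end{lemma}
\begin{proof}
(i) Put $\pi=\gamma\gamma'$. Then \eqref{eq:partner} gives $\lambda(\gamma+\gamma')=\lambda\pi-2$, so that $bb^\sharp=((\lambda+\lambda^2)\pi-1)/\pi^2$.
Since $(\gamma-1)(\gamma'-1)\ge2$ and $\gamma\ne\gamma'$, we have $\pi>3+2\sqrt2$. Hence $\pi+\pi^{-1}>6\ge\lambda+\lambda^2$, which is the claim.

(ii) For $m\ge2$, \eqref{eq:repeat} gives $2(1-\lambda b+b^2)\le2-\lambda b$, that is, $b\le\lambda/2$. So a repeatable value equals $1$ or is at most $\lambda/2$.
This excludes $b'=1/b$. If $b'=b^\sharp$, the larger of the two exceeds $\lambda/2$, so we may take $b=1$ and $\lambda<2$. Then
$\lambda=\gamma-\gamma^{-1}$, and \eqref{eq:partner} gives
\[
 \gamma'=\frac{\gamma^2+1}{\lambda(\gamma-1)},\qquad b'=\frac{\lambda^3}{\lambda^2+4},\qquad
 \frac{2-\lambda b'}{1-\lambda b'+b'^2}=2+\frac{\lambda^4}{3\lambda^2+4}.
\]
The last number lies strictly between $2$ and $3$, so $b'$ is not repeatable.
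\end{proof}

\subsection{All graphs admitting a balanced QLC}

\begin{theorem}\label{thm:class}
A connected regular graph $G$ of degree $d\ge3$ has a Riemannian metric with a balanced QLC if and only if it has a square-free factor $F$ of one of the
types \textup{(a)--(e)}, or it is of type \textup{(f)}.
\begin{enumerate}
\item[(a)] $F$ is a perfect matching.
\item[(b)] $F$ is the disjoint union of two closed perfect matchings.
\item[(c)] $p=n+2$.
\item[(d)] The complement of $F$ is a $(0,m)$-graph, and $p-nb=\lambda$.
\item[(e)] The complement of $F$ is the disjoint union of a closed $(0,m)$-graph of degree $n-1\ge1$ and a closed perfect matching having no edge in a square of
the complement, and $p-(n-1)b-b^{-1}=\lambda$.
\item[(f)] $G$ has an orientation with all in- and out-degrees $d/2$, in which every square is a directed cycle and every directed two-path lies in a square.
\end{enumerate}
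In \textup{(d)} and \textup{(e)}, the equation is to hold for some $0<\lambda\le2$ and some $b$ repeatable with multiplicity $m$, and $G$ is to be bipartite if $\lambda<2$.
\end{theorem}

\begin{table}[tbp]
\centering
\begin{tabular}{cccc}
\toprule
Type&$\lambda$&$\rho$ on $F$&$\rho$ on the complement\\
\midrule
(a)&$2$&$n+2$&$-1$\\
(b)&$2$&$a$ and $a^{-1}$, with $a+a^{-1}=n+2$&$-1$\\
(c)&$2$&$1$&$-1$\\
(d)&$p-nb$&$1$&$-b$\\
(e)&$p-(n-1)b-b^{-1}$&$1$&$-b$, but $-b^{-1}$ on the matching\\
\bottomrule
\end{tabular}
\medskip
\caption{Balanced QLCs for the types with a square-free factor.}\label{tab:types}
\end{table}

\begin{proof}
\emph{Existence.} For (a)--(e), define $\rho$ on the edges by Table~\ref{tab:types}. It sums to $\lambda$ at each vertex. In (a) and (b), give the negative edges length $1$, and give
an edge with $\rho=a>0$ the length $\gamma>0$ solving $a\gamma^2+2\gamma=1$. In (c)--(e), give the positive edges length $1$, and give
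an edge with $\rho<0$ the length $\gamma$ solving $\beta(\gamma)=-\rho$. By closedness, both $\rho$ and the lengths agree on opposite sides of squares.

Take $|q|=1$ with $q+\bar q=\lambda$, and put $u_{xy}=q\rho_{xy}=\bar u_{yx}$ for $x$ in the first class of the bipartition. No bipartition is needed when $q=1$.
Then $u$ is balanced and has the form \eqref{eq:phase}. Pairs of positive edges obey \eqref{eq:m1}, and mixed pairs obey \eqref{eq:m2} by our choice of lengths. Pairs of negative
edges obey \eqref{eq:repeat}, apart from those involving the matching in (e), which have $m_{ij}=1$ and obey \eqref{eq:m1}.

For (f), take all lengths equal and $u_{xy}=\imath$ on each oriented edge $x\to y$. The three squares of a $K_{2,3}$ cannot all be directed. So
an incoming and an outgoing edge have $m_{ij}=2$, and all other pairs have $m_{ij}=1$. The equations hold with $\lambda=0$ and $\rho=\pm1$.

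\emph{Necessity for $\lambda>0$.} Here $\rho_{xy}=2\re u_{xy}/\lambda$ is a function on undirected edges which agrees on opposite sides of squares.
Let $F_\pm$ be the closed sets on which it is positive and negative. By Lemma~\ref{lem:signs}, the squares on an edge of one sign give a $\rho$-preserving bijection
between the edges of the other sign at its two ends. As $G$ is regular, $F_+$ and $F_-$ are factors, of degrees $p$ and $n$ say, and $F_+$ is square-free.

If $p=1$ or $n=1$ we have (a), so let $p,n\ge2$. For $p\ge3$, \eqref{eq:m1} gives $\rho=1$ on $F_+$. For $p=2$ the positive values at a vertex are $\{a,a^{-1}\}$.
This pair is the same at the two ends of every edge, and if $a\ne1$ we have (b). We may therefore assume that $\rho=1$ on $F_+$.

At a given vertex, measure lengths in units of one of its positive edges. By \eqref{eq:m2}, a negative edge of length $\gamma$ has $\rho=-\beta(\gamma)$. We call $\beta(\gamma)$ its value.
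For two negative edges, \eqref{eq:m2} then becomes \eqref{eq:partner}. So adjacent negative edges with distinct values $b,b'$ have
\[
 m_{ij}=1,\ b'=1/b\qquad\text{or}\qquad m_{ij}=2,\ b'=b^\sharp.
\]
If they have the same value, they have the same length and the value is repeatable with multiplicity $m_{ij}$. Three distinct values cannot occur at a vertex, because two of the three pairs would be related by the same
involution. By Lemma~\ref{lem:numbers}(ii), at most one value is repeated. The list of values at a vertex is therefore
\[ (b,\dots,b,b'), \]
where $b'=b$ is allowed and $b$ is repeatable if $n\ge3$.

We claim that this list is independent of the vertex, up to order. It is preserved across a positive edge. At the ends of a negative edge, the lists
$(b,\dots,b,b')$ and $(c,\dots,c,c')$ share an entry and have the same sum $p-\lambda$. They agree if $n=2$, $b=c$ or $b'=c'$. In the remaining case $n\ge3$ and, after
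exchanging the ends if necessary, $c'=b\ne c$. Then $c,c'$ are distinct repeatable values at one vertex, contrary to Lemma~\ref{lem:numbers}(ii).

If $b'=b$, we have (c) when $(\lambda,b)=(2,1)$. Otherwise $b$ has a unique multiplicity and we have (d). If $b'\ne b$, the edges of value $b'$ form a closed perfect matching.
When $b'=b^\sharp$, Lemma~\ref{lem:numbers}(i) shows that each of them has $m_{ij}=2$ with every adjacent negative edge. The matching is then a factor and we have (a).
When $b'\ne b^\sharp$, all these pairs have $m_{ij}=1$, and $b'=1/b$ with $b\ne1$. This gives (b) with $F=F_-$ if $n=2$, and (e) if $n\ge3$.
We have already seen that $G$ is bipartite if $\lambda<2$.

\emph{Necessity for $\lambda=0$.} Now $u$ is imaginary, and we orient $x\to y$ when $u_{xy}/\imath>0$. Both signs of $q_y$ are allowed in Lemma~\ref{lem:signs}. So the edges at
each vertex fall into two nonempty groups, incoming and outgoing, with $m_{ij}=1$ within a group and $m_{ij}=2$ between the groups. If the groups have equal sizes everywhere,
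this is (f).

In any case, the squares on an edge $e$ match the groups not containing $e$ at its two ends. By regularity, the groups containing $e$ have equal sizes too.
So the pair of sizes $\{p,n\}$ is the same at all vertices, and if $p<n$ the edges in the smaller groups form a square-free factor. The sums of $|\rho|$ over the two groups are equal,
and by \eqref{eq:m1} a group of size $k\ge3$ has sum $k$. Hence $p\le2$. For $p=1$ we have (a). For $p=2$ the values of $|\rho|$ on the factor are $a^{\pm1}$ with
$a+a^{-1}=n\ge3$, and we have (b).
\end{proof}

\begin{corollary}[Classification]\label{cor:class}
A connected graph with no $K_{2,3}$ subgraph admits a Riemannian QRG for $\Om_{\min}$ if and only if it is a polygon, a $(0,2)$-graph,
or a regular graph of degree at least three satisfying one of the following.
\begin{enumerate}
\item[(i)] It is of type \textup{(a)}, \textup{(b)}, \textup{(c)} or \textup{(f)}.
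\item[(ii)] It is bipartite and has a square-free factor with square-free complement, with $p=n+1$.
\item[(iii)] It is bipartite and has a square-free factor whose complement is a $(0,2)$-graph, with $p\le n+1$.
\item[(iv)] It is bipartite and has a square-free factor whose complement splits as in \textup{(e)} for $m=2$, with $p^2\ge4(n+1)$.
\end{enumerate}
Moreover, any connected graph having a Riemannian metric with a non-real braiding is $K_2$, the square, or of one of the types \textup{(a)--(f)}.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:regular} with Theorems~\ref{thm:balanced}, \ref{thm:02} and~\ref{thm:class}. Without a $K_{2,3}$ we have $m\le2$ in (d) and (e).
If $\lambda=2$, then $b=1$ and we are in (c). Otherwise $m=1$ gives $\lambda=p-n=1$, which is (ii). For $m=2$ we have $b=\lambda/2$, and the two equations become
$\lambda=2p/(n+2)$ and $(n+1)\lambda^2-2p\lambda+4=0$. They have a root in $(0,2)$ exactly under the inequalities in (iii) and (iv) respectively.
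\end{proof}

\subsection{Examples}
By (a), the prism $\Gamma\,\square\,K_2$ admits a Riemannian QRG for every connected regular graph $\Gamma$. As every graph is an induced subgraph of a connected regular one,
no finite graph is forbidden as an induced subgraph of a QRG. The metrics, however, are very restricted.

\begin{proposition}\label{prop:torus}
For $k\ge3$ and $N\ge5$, the periodic lattice $\Z_N^k$ admits a Riemannian QRG for $\Om_{\min}$ exactly when $N$ is even. The metric is then unique up to scale and lattice symmetry.
It has length $1$ along $k-1$ axes, and along the remaining axis its lengths alternate between
\[
 \frac1{1+\sqrt{1+a}}\quad\text{and}\quad\frac1{1+\sqrt{1+a^{-1}}},\qquad a=k+\sqrt{k^2-1}.
\]
\end{proposition}
\begin{proof}
Here $m_{ij}=1$ along an axis and $m_{ij}=2$ between axes, so every solution is balanced and has one sign on each axis at a vertex. By Lemma~\ref{lem:signs}, exactly one axis is positive.
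Also $\lambda>0$, since otherwise only one axis could be negative. Let $j,j'$ be the edges of a negative axis, $e$ a positive edge and $l$ an edge on another negative axis.
The four relations \eqref{eq:m2} between $j,j'$ and $e,l$ give $(g_j-g_{j'})(g_e-g_l)=0$, and $g_e=g_l$ would imply $\rho_e=\rho_l$. So $g_j=g_{j'}$, and then $\rho_j=\rho_{j'}=-1$.
By \eqref{eq:m2}, all negative edges at the vertex have the same length, say $1$, and $\lambda=2$. The positive values thus obey $a+a^{-1}=2k$, and \eqref{eq:m2} gives their lengths.
These data are carried across squares, while the two positive values alternate along their axis. So $N$ is even and the geometry is that of type (b).
\end{proof}

\begin{remark}[An unbalanced solution]\label{rem:exotic}
The hypotheses in Theorem~\ref{thm:balanced} cannot be dropped. Let $S_7$ permute $\{0,\dots,6\}$ and act on $\Z_{10}=\langle\nu\rangle$, with odd permutations inverting $\nu$.
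Let $s_a$ be the transposition $(0\,a)$. Consider the Cayley graph of $\Z_{10}\rtimes S_7$ with constant metric and generators
\[
 S_+=\{s_1,s_1\nu^2,s_1\nu^4,s_2,\dots,s_6\},\qquad S_-=\{\nu,\nu^{-1}\}.
\]
Put $\tau=\pm2$ on $S_\pm$, so that $\sum u=8-6=2$. We check \eqref{eq:tau} on products of two generators. Those lying over $s_as_b$ with $a\ne b$, and the elements $\nu^{\pm4}$,
have a single factorisation, both terms of which are in $S_+$. The elements $\nu^{\pm2}$ have two factorisations in $S_+$ and one in $S_-$. In all these cases $c_{xz}=1$, as required. For products lying over $s_a$, the factorisations
come in pairs $s\nu^{\pm1}=\nu^{\mp1}s$, and $c_{xz}=-1$, again as required. This real solution is not balanced, since $u$ is not constant on the $K_{2,3}$ joining $1$ to $\nu^2$.
\end{remark}

\section{Consequences for quantum gravity}

\subsection{Absence of local degrees of freedom}
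A functional integral on a fixed graph runs over the pairs $(g,u)$ with $u\in\cQ(G,g)$. The following result applies to all of them, balanced or not.

\begin{theorem}\label{thm:dof}
Let $G$ be connected and regular of degree $d\ge3$. A pair $(g,u)$, with $g$ Riemannian and $u\in\cQ(G,g)$, is determined up to finitely many choices by its values
at any one vertex. Hence these pairs, and the Riemannian metrics admitting a star-preserving QLC, form semialgebraic sets of dimension at most $2d$.
\end{theorem}
\begin{proof}
Consider all pairs with prescribed values at $z$, and let $y\in N(z)$. By connectedness, it is enough to show that they have finitely many restrictions to $y$.
The values of $u$ at $y$ are fixed by Proposition~\ref{prop:regular}. Let $U$ be the set of edges at $y$ whose lengths take infinitely many values, and suppose that it is nonempty.
It does not contain $e=yz$.

Let $i\in U$. It spans no square with $e$, or else its length would be that of an edge at $z$. So $\rho_i\rho_e=1$. Next let $j\notin U$ be any edge at $y$ with $\rho_j\ne0$. The lengths $g_i,g_j$ are not always equal, so $i,j$ lie in no
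common $K_{2,3}$. If they spanned a simple square, then \eqref{eq:simple} would give \eqref{eq:m2}, leaving finitely many values for $g_i$. Thus $\rho_i\rho_j=1$.
All nonzero $\rho$ at $y$ therefore have the same sign. This sign is positive, and $2\ge\lambda_y\ge\rho_i+\rho_i^{-1}$. It follows that $u_i=u_e=1$ and that $u$ vanishes on the other $d-2\ge1$ edges at $y$.

Let $yy'$ be one of those edges. For each $w\in N(y')\setminus\{y\}$, equation \eqref{eq:N} reads
\[
 \Bigl(1+\frac{g_{y'w}}{g_{yy'}}u_{y'w}\Bigr)\sum_{x\in M(w,y)\setminus\{y'\}}\Bigl(1+\frac{g_{yx}}{g_{yy'}}u_{yx}\Bigr)=1.
\]
The sum is nonempty and its terms are at least $1$, so $u_{y'w}$ is real and nonpositive. Since $u_{yy'}=0$, the edges $e$ and $yy'$ span a square, and the corresponding $u_{y'w}$ is negative. This contradicts
\eqref{eq:phase} at $y'$, so $U$ is empty.

The values at a vertex consist of $d$ lengths and a point of the $d$-dimensional set described by \eqref{eq:phase}. Restriction to a vertex is a semialgebraic map with finite fibres, which gives the bound.
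\end{proof}

The bound does not depend on the number of vertices. Models with local fluctuations beyond the polygons must therefore change the
exterior algebra or relax the conditions on the metric or the connection.

\subsection{Two-sheeted trees}
With asymmetric metrics, the construction of type (a) no longer needs regularity. It then removes the Dynkin restriction of \cite{Ma:tre} at the cost of a two-point internal space.

\begin{theorem}\label{thm:double}
Let $\Gamma$ be a connected square-free graph with at least two vertices, for example any such tree. Then $\Gamma\,\square\,K_2$ admits a QRG for $\Om_{\min}$ with all metric coefficients positive.
\end{theorem}
\begin{proof}
Write $x^\pm$ for the two copies of a vertex $x$ of $\Gamma$. Given $\kappa>0$ and a positive function $f$ on the vertices of $\Gamma$, set
\[
 g_{x^\pm x^\mp}=f_x^2,\quad u_{x^\pm x^\mp}=\kappa^2-1,\qquad g_{x^\pm y^\pm}=f_x(f_x+\kappa f_y),\quad u_{x^\pm y^\pm}=-1.
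\]
The only squares are $x^+,y^+,y^-,x^-$, and \eqref{eq:S} and \eqref{eq:H} hold by inspection. Equation \eqref{eq:Ndir} reads $(-1)^2=1$ on a path within one sheet.
On the paths $x^+,y^+,y^-$ and $y^-,y^+,x^+$, its left sides are
\[
 1-\kappa^2+\frac{\kappa f_x}{f_y}\cdot\frac{\kappa f_y}{f_x},\qquad
 1-\kappa^2+\frac{\kappa(f_x+\kappa f_y)}{f_y+\kappa f_x}\cdot\frac{\kappa(f_y+\kappa f_x)}{f_x+\kappa f_y},
\]
and both equal $1$. The remaining equation \eqref{eq:R} holds if
\begin{equation}\label{eq:perron}
 H_x:=\sum_{y\in N_\Gamma(x)}h_\kappa(f_x/f_y)=\kappa^2-3\quad\text{for all }x,\qquad h_\kappa(s)=\frac{s(s+\kappa)}{1+\kappa s}.
\end{equation}

We solve this by the Collatz--Wielandt argument from Perron--Frobenius theory. The function $h_\kappa$ increases strictly from $0$ to $\infty$. As $\Gamma$ is connected,
the minimum $\Lambda(\kappa)=\min_f\max_xH_x$ is therefore attained. Take a minimiser with as few maximal vertices as possible. If $H$ were not constant, some non-maximal vertex $y$ would have a maximal
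neighbour. A small increase of $f_y$ lowers $H$ at all neighbours of $y$, keeps $y$ non-maximal and changes nothing else, a contradiction. So $H_x=\Lambda(\kappa)$ for all $x$.

The bound $|\partial\log h_\kappa/\partial\log\kappa|\le1$ shows that $\Lambda$ is continuous. It is positive, and taking $f=1$ shows that it is at most the maximum degree of $\Gamma$.
Hence $\Lambda(\kappa)=\kappa^2-3$ for some $\kappa>0$, which solves \eqref{eq:perron}.
\end{proof}

In particular, all the binary trees excluded in \cite[Theorem 3.3]{Ma:tre} carry a QRG once they are doubled.

\begin{thebibliography}{99}
\bibitem{ArgMa:qua} J.~N.~Argota-Quiroz and S.~Majid,
Quantum gravity on polygons and $\R\times\Z_n$ FLRW model,
\emph{Class. Quantum Grav.} \textbf{37} (2020) 245001.
\bibitem{ArgMa:dis} J.~N.~Argota-Quiroz and S.~Majid,
Quantum Riemannian geometry of the discrete interval and $q$-deformation,
\emph{J. Math. Phys.} \textbf{64} (2023) 051701.
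\bibitem{BegMa} E.~J.~Beggs and S.~Majid,
\emph{Quantum Riemannian Geometry}, Grundlehren der mathematischen Wissenschaften \textbf{355}, Springer (2020).
\bibitem{BegMa:gra} E.~Beggs and S.~Majid,
Quantum geodesic flows on graphs,
\emph{Lett. Math. Phys.} \textbf{114} (2024) 112; arXiv:2312.10779.
\bibitem{BSZ} A.~Bochniak, A.~Sitarz and P.~Zalecki,
Riemannian geometry of a discretized circle and torus,
\emph{SIGMA} \textbf{16} (2020) 143.
\bibitem{HOS} M.~Hellmuth, L.~Ostermeier and P.~F.~Stadler,
Square property, equitable partitions, and product-like graphs, arXiv:1301.6898.
\bibitem{Ma:gra} S.~Majid,
Noncommutative Riemannian geometry on graphs,
\emph{J. Geom. Phys.} \textbf{69} (2013) 74--93.
\bibitem{Ma:tre} S.~Majid,
Riemannian geometry and quantum gravity on trees, arXiv:2611.23103.
\bibitem{Ma:dig} S.~Majid,
Quantum Riemannian geometries on graphs over $\mathbb F_2$, arXiv:2611.39915.
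\bibitem{Mul} H.~M.~Mulder,
\emph{The Interval Function of a Graph}, Mathematical Centre Tracts \textbf{132}, Mathematisch Centrum, Amsterdam (1980), Chapter 2.
\end{thebibliography}
\end{document}
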